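\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=22mm, right=22mm, bottom=25mm, top=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{case}{Case}

\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\Large\textbf{BOUNDED SATURATION IS UNDECIDABLE\\ FOR THREE POSETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a list of forbidden posets, can one tell whether their induced saturation number in the subsets of $[n]$ stays bounded as $n$ grows? Several sufficient conditions are known on either side, but no general criterion has been found. We show that none exists, in the sense that the problem is algorithmically undecidable. This is already so for lists of three posets, two of which are fixed: a point below three incomparable points, and a point above four incomparable points. Moreover, in the bounded case, the bound can exceed any given computable function of the size of the third poset.
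\end{abstract}

\section{Introduction}
All forbidden posets in this paper are finite, and all copies are \textit{induced}. Thus a copy of a poset $\cP$ in a family $\F$ of subsets of $[n]=\{1,2,\dots,n\}$ is a subfamily which, when ordered by inclusion, is isomorphic to $\cP$.

Let $\fP$ be a set of posets. We call $\F$ \textit{$\fP$-saturated} if it contains no copy of a member of $\fP$, and is maximal among the families of subsets of $[n]$ with this property. The least size of such a family is the \textit{induced saturation number} $\sat(n,\fP)$. For a single poset we write $\sat(n,\cP)$. This parameter was introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}, and the version with several forbidden posets was considered by Freschi, Piga, Sharifzadeh and Treglown \cite{freschi}.

The most basic feature of these numbers is a gap. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{keszegh} proved that $\sat(n,\cP)$ is either bounded or at least $\log_2 n$. The logarithm was improved to $2\sqrt n$ for large $n$ in \cite{freschi}, where the gap was also extended to sets of posets. On the other side, the growth is never more than polynomial \cite{polynomial}. Much work has gone into individual posets. Recently, Ivan and Jaffe showed that the saturation number of the diamond is exactly $n+1$ \cite{diamond}, and completed the proof that every poset on at most four points has bounded or linear saturation number \cite{four}.

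Which side of the gap does a given poset lie on? The saturation number is unbounded for posets with the \textit{unique cover twin property} \cite{ferrara}, for certain linear sums built from them \cite{keszegh,gluing}, and for two disjoint chains of size 2 \cite{keszegh}. It is bounded for chains \cite{gerbner}, and for three, five or seven disjoint chains of size 2 \cite{keszegh}. A characterisation was asked for in \cite{freschi}, and the lack of even a plausible candidate is stressed in \cite{diamond}. The weakest form of this problem is the following.

\begin{question}[\cite{keszegh}]\label{q:main}
Is there an algorithm that decides, given a poset $\cP$, whether $\sat(n,\cP)$ is bounded?
\end{question}

Boundedness always has a finite certificate, namely a saturated family in which some two points of the ground set belong to exactly the same sets \cite{keszegh}. Along with Question~\ref{q:main}, the authors of \cite{keszegh} asked whether such certificates may need to be more than exponentially large, and whether their greedy colex process always finds one.

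We answer all three questions when two small fixed posets are forbidden alongside $\cP$. Let $\cV_3$ consist of one point below three pairwise incomparable points, and let $\Lambda_4$ consist of one point above four pairwise incomparable points.

\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \x in {-1,0,1}{\draw (0,0)--(\x,1.5); \fill (\x,1.5) circle (2.5pt);}
\fill (0,0) circle (2.5pt);
\node at (0,-0.6) {$\cV_3$};
\foreach \x in {3.5,4.5,5.5,6.5}{\draw (5,1.5)--(\x,0); \fill (\x,0) circle (2.5pt);}
\fill (5,1.5) circle (2.5pt);
\node at (5,-0.6) {$\Lambda_4$};
\end{tikzpicture}
\end{center}

\begin{theorem}\label{thm:main}
There is no algorithm that decides, given a finite poset $\cP$, whether $\sat(n,\{\cV_3,\Lambda_4,\cP\})$ is bounded.
\end{theorem}

\begin{theorem}\label{thm:size}
For every computable function $f:\mathbb N\to\mathbb N$ there is a poset $\cP$ such that $\sat(n,\{\cV_3,\Lambda_4,\cP\})$ is bounded, but is greater than $f(|\cP|)$ for all sufficiently large $n$.
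\end{theorem}

Thus no effective characterisation of bounded saturation can cover even triples of posets. We also show, in Section~\ref{sec:end}, that the greedy colex process fails on all the triples we construct. We stress that Question~\ref{q:main} itself, in which only one poset is forbidden, is not settled here.

The difficulty in proving such a result is that a saturated family is an arbitrary set system, so there is no evident structure in which to encode a computation. We create one as follows. In a family of bounded size, two points of the ground set are indistinguishable, and splitting them produces near-duplicates of certain sets of the family. We design $\cP$ so that a near-duplicate can complete a copy of $\cP$ in essentially one position only. This places a prescribed configuration underneath every maximal set. Forbidding $\cV_3$ and $\Lambda_4$ forces these configurations to overlap rigidly, and they assemble into a finite cubic graph with prescribed local structure. We then choose that local structure so that the graph encodes a finite quotient of a finitely presented group, and apply a theorem of Slobodskoi \cite{slobodskoi}.

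The near-duplicate argument goes back to \cite{ferrara,keszegh}, and the device of treating most of the ground set as one block appears in \cite{gerbner,keszegh}. Undecidability results for graphs with prescribed neighbourhoods were obtained by Bulitko \cite{bulitko} and Cs\'oka \cite{csoka}, among others. We need a version for finite cubic graphs with a single prescribed neighbourhood, which we prove using a wreath product construction in the style of Neumann and Neumann \cite{neumann}.

The paper is organised as follows. Section~\ref{sec:setup} defines the posets and contains the lemmas on near-duplicates. In Section~\ref{sec:graphs} we pass from bounded families to cubic graphs and back. Section~\ref{sec:groups} contains the group theory, and in Section~\ref{sec:proof} we prove Theorems~\ref{thm:main} and~\ref{thm:size}.

Graphs are simple and non-empty. An \textit{embedding} of one graph in another is an injective map on vertices that sends edges to edges; it is not required to preserve non-edges. Permutations act on the right.

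\section{Setup and preliminary lemmas}\label{sec:setup}
Let $r\geq1$. A \textit{ball of radius $r$} is a finite graph $B$ of maximum degree at most 3, with a distinguished vertex $o$, such that every vertex is within distance $r$ of $o$, and every vertex at distance less than $r$ from $o$ has degree 3. For example, let $v$ be a vertex of a cubic graph $G$. Then the subgraph $G[v,r]$ induced by the vertices within distance $r$ of $v$ is a ball of radius $r$, with $o=v$.

To a ball $B$ we associate a poset $\cI(B)$ of height 2. Its maximal elements are the vertices of $B$, and its minimal elements are called \textit{links}. For each edge $uv$ there is a link lying below $u$ and $v$ only. For each vertex $v$ there are $3-\deg v$ further links, lying below $v$ only. Thus every vertex is above exactly three links, and two distinct vertices have at most one link in common.

The poset $\cP(B)$ is obtained from $\cI(B)$ by replacing $o$ with a chain $o_1<o_2<o_3$. Each $o_i$ lies above the three links that were below $o$, and is incomparable to all other links and vertices. The picture shows $\cP(B)$ when $B$ is a star with three edges.

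\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \x in {-1,0,1}{\draw (0,1.3)--(\x,0);}
\draw (0,1.3)--(0,2.7);
\foreach \x in {-3.4,-2.6,-1}{\draw (-2.6,1.3)--(\x,0);}
\foreach \x in {0,2.2,3}{\draw (2.4,1.3)--(\x,0);}
\foreach \x in {1,4.2,5}{\draw (4.4,1.3)--(\x,0);}
\foreach \x in {-3.4,-2.6,-1,0,1,2.2,3,4.2,5}{\fill (\x,0) circle (2.5pt);}
\foreach \x in {-2.6,0,2.4,4.4}{\fill (\x,1.3) circle (2.5pt);}
\fill (0,2) circle (2.5pt);
\fill (0,2.7) circle (2.5pt);
\node[left] at (0,1.4) {$o_1$};
\node[left] at (0,2.05) {$o_2$};
\node[left] at (0,2.7) {$o_3$};
\end{tikzpicture}
\end{center}

We write $\fP_B=\{\cV_3,\Lambda_4,\cP(B)\}$.

Two elements $x<y$ of a poset are \textit{clones} if every other element is below $x$ precisely when it is below $y$, and is above $x$ precisely when it is above $y$.

\begin{lemma}\label{lem:clones}
The posets $\cV_3$ and $\Lambda_4$ have no clones. The only pairs of clones in $\cP(B)$ are $o_1<o_2$ and $o_2<o_3$.
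\end{lemma}
\begin{proof}
If $x<y$ in $\cV_3$, then another maximal element is above $x$ but not above $y$. The case of $\Lambda_4$ is dual. In $\cP(B)$, the element $o_2$ shows that $o_1$ and $o_3$ are not clones. In any remaining pair $x<y$ the element $x$ is a link, and there is another link that is below $y$ but not below $x$.
\end{proof}

We say that a family $\F$ \textit{separates} $[n]$ if no two distinct points of $[n]$ belong to exactly the same members of $\F$. By the pigeonhole principle, $\F$ does not separate $[n]$ when $n>2^{|\F|}$. We call a set $R\in\F$ a \textit{root} if $\F$ contains a copy of $\cI(B)$ in which $R$ plays the role of $o$.

\begin{lemma}\label{lem:root}
Let $\F$ be a $\fP_B$-saturated family that does not separate $[n]$. Then every maximal set of $\F$ contains a root as a subset.
\end{lemma}
\begin{proof}
Let $h$ and $h'$ be distinct points that belong to the same members of $\F$, and let $X$ be a maximal set of $\F$. We first find $R\in\F$ and $S\notin\F$ such that $R\subseteq X$, and $R$ and $S$ are clones in $\F\cup\{S\}$.

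Suppose that $h\notin X$, and take $R=X$ and $S=X\cup\{h\}$. The set $S$ contains $h$ but not $h'$, so $S\notin\F$. A member of $\F$ contained in $S$ avoids $h'$, hence avoids $h$, and so is contained in $R$. No other member of $\F$ contains $R$ or $S$, as $X$ is maximal. Thus $R$ and $S$ are clones.

Suppose now that $h\in X$. Let $R$ be minimal among the members of $\F$ that contain $h$ and are contained in $X$, and take $S=R\setminus\{h'\}$. Again $S\notin\F$. A member of $\F$ strictly contained in $R$ avoids $h$ by minimality, hence avoids $h'$, and so is contained in $S$. A member of $\F$ containing $S$ contains $h$, hence contains $h'$, and so contains $R$. Thus $S$ and $R$ are clones.

By saturation, $\F\cup\{S\}$ contains a copy $\cQ$ of a member of $\fP_B$, and $S\in\cQ$. We also have $R\in\cQ$, since otherwise replacing $S$ with $R$ would give a copy inside $\F$. Therefore $R$ and $S$ are clones in $\cQ$. By Lemma~\ref{lem:clones}, $\cQ$ is a copy of $\cP(B)$, and $R$ and $S$ are two of the three sets playing the roles of $o_1,o_2,o_3$. Deleting $S$ and the third of these sets leaves a copy of $\cI(B)$ in $\F$, with $R$ in the role of $o$.
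\end{proof}

Our graphs carry no labels, so we will read labels off their short cycles. An edge of a graph has
\begin{itemize}
\item \textit{type $a$} if it lies on a 16-cycle but on no 8-cycle,
\item \textit{type $b$} if it lies on an 8-cycle but on no 16-cycle,
\item \textit{type $c$} if it lies on both an 8-cycle and a 16-cycle.
\end{itemize}

\begin{lemma}\label{lem:types}
Let $\psi$ be an embedding of a ball $B$ of radius $r$ in a cubic graph $G$, and let $u$ be a vertex within distance $r-8$ of $o$. Then $\psi$ maps the edges at $u$ bijectively to the edges at $\psi(u)$. An edge at $u$ has a given type in $B$ if and only if its image has that type in $G$.
\end{lemma}
\begin{proof}
Every vertex within distance 7 of $u$ has degree 3 in $B$, so $\psi$ maps the edges at such a vertex onto the edges at its image. By induction on the length, every path of length at most 8 starting at $\psi(u)$ is the image of a path starting at $u$. An 8-cycle or a 16-cycle through $\psi(u)$ is the union of two such paths. As $\psi$ is injective, it is therefore the image of a cycle of the same length through $u$. Conversely, $\psi$ maps every cycle to a cycle of the same length.
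\end{proof}

\section{Bounded families and cubic graphs}\label{sec:graphs}
Throughout this section $B$ is a ball of radius $r$. We first show that every small saturated family hides a cubic graph.

\begin{proposition}\label{prop:tograph}
Let $\F$ be a $\fP_B$-saturated family that does not separate $[n]$. Then there is a cubic graph $G$ with at most $|\F|$ vertices such that, for every vertex $X$ of $G$, some embedding of $B$ in $G$ sends $o$ to $X$.
\end{proposition}
\begin{proof}
Since every poset in $\fP_B$ has more than one element, $\F$ is not empty. Let the vertices of $G$ be the maximal sets of $\F$, and join two of them if some member of $\F$ is contained in both.

Fix a vertex $X$ of $G$. By Lemma~\ref{lem:root}, there is an isomorphism $\varphi$ from $\cI(B)$ onto a subfamily of $\F$ with $\varphi(o)\subseteq X$. For each vertex $v$ of $B$, choose a maximal set $\psi(v)$ of $\F$ containing $\varphi(v)$, taking $\psi(o)=X$.

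\begin{claim}
The map $\psi$ is an embedding of $B$ in $G$.
\end{claim}
\begin{proof}
Let $u$ and $v$ be distinct vertices of $B$. At least five links lie below $u$ or $v$, and their images under $\varphi$ are pairwise incomparable. If $\psi(u)=\psi(v)$, then this set strictly contains all five images, giving a copy of $\Lambda_4$ in $\F$. Hence $\psi$ is injective. If $uv$ is an edge with link $e$, then $\varphi(e)$ is contained in both $\psi(u)$ and $\psi(v)$, so these are adjacent in $G$.
\end{proof}

Let $v_1,v_2,v_3$ be the neighbours of $o$ in $B$, and let $e_i$ be the link of the edge $ov_i$.

\begin{claim}
Every neighbour of $X$ in $G$ is one of $\psi(v_1),\psi(v_2),\psi(v_3)$.
\end{claim}
\begin{proof}
Let $X'$ be a neighbour of $X$, and let $S\in\F$ be contained in $X\cap X'$. The sets $S,\varphi(e_1),\varphi(e_2),\varphi(e_3)$ are all strictly contained in $X$, and the last three are pairwise incomparable. As $\F$ has no copy of $\Lambda_4$, there is an $i$ such that $S\subseteq\varphi(e_i)$ or $\varphi(e_i)\subseteq S$. The smaller of these two sets is contained in each of $X$, $X'$ and $\psi(v_i)$. If $X'\neq\psi(v_i)$, then these are three distinct maximal sets, and we obtain a copy of $\cV_3$ in $\F$, a contradiction.
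\end{proof}

By the two claims, $X$ has degree exactly 3 and is the image of $o$ under an embedding of $B$. Since $X$ was arbitrary, the proof is complete.
\end{proof}

In the other direction, a cubic graph that looks like $B$ around every vertex gives saturated families of bounded size.

\begin{proposition}\label{prop:tofamily}
Let $G$ be a finite cubic graph with edge set $E$. Suppose that for every vertex $v$ there is an isomorphism from $B$ to $G[v,r]$ sending $o$ to $v$. Then $\sat(n,\fP_B)\leq2^{|E|+1}$ for all $n$.
\end{proposition}
\begin{proof}
We may assume that $n>|E|$. Identify $E$ with a subset of $[n]$, and put $H=[n]\setminus E$. For a vertex $v$, let $S_v$ be the set of the three edges at $v$. Define
\[
\F_0=\{\{e\}:e\in E\}\cup\{S_v:v\in V(G)\}\cup\{S_v\cup H:v\in V(G)\}.
\]
The members of $\F_0$ strictly above $\{e\}$, where $e=uv$, form the two chains $S_u\subset S_u\cup H$ and $S_v\subset S_v\cup H$. Every member of $\F_0$ contains some such singleton, so there is no copy of $\cV_3$. The members strictly below $S_v\cup H$ are $S_v$ and its three singletons. Every member is contained in some $S_v\cup H$, so there is no copy of $\Lambda_4$. Finally, $\cP(B)$ has a chain of size 4 and $\F_0$ does not.

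We can therefore extend $\F_0$ to a $\fP_B$-saturated family $\F$. We show that every set of $\F$ either contains $H$ or is disjoint from $H$, which gives $|\F|\leq2^{|E|+1}$. Suppose instead that $\F$ contains a set $X=T\cup Y$, where $T\subseteq E$ and $\emptyset\neq Y\subsetneq H$.

\begin{case} $T=\emptyset$.\end{case}
Then $X$ is strictly contained in all the sets $S_v\cup H$. These are pairwise incomparable, and there are at least four of them, so $\F$ contains a copy of $\cV_3$.

\begin{case} $|T|\geq4$.\end{case}
Then $X$ and four of the singletons inside it form a copy of $\Lambda_4$.

\begin{case} $1\leq|T|\leq3$, and $T\neq S_v$ for all $v$.\end{case}
Choose an edge $e=uv$ in $T$. The set $X$ contains neither $S_u$ nor $S_v$, and it is contained in neither, as $Y\neq\emptyset$. Hence $\{e\},S_u,S_v,X$ form a copy of $\cV_3$.

\begin{case} $T=S_v$ for some $v$.\end{case}
Take the sets $S_u$ for the vertices $u$ of $G[v,r]$, together with the singletons $\{e\}$ for all edges $e$ of $G$ having at least one end in $G[v,r]$. As $G[v,r]$ is an induced subgraph of a cubic graph, these sets form a copy of $\cI(B)$, with $S_v$ in the role of $o$. The three sets $S_v\subsetneq X\subsetneq S_v\cup H$ contain the same singletons of $\F_0$, and are incomparable to $S_u$ for every $u\neq v$. Adding $X$ and $S_v\cup H$ therefore gives a copy of $\cP(B)$.

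\medskip
In every case $\F$ contains a forbidden poset, a contradiction.
\end{proof}

\section{Encoding a group presentation}\label{sec:groups}
Our source of undecidability is the following theorem of Slobodskoi. The formulation we use is Theorem 2.1 of Bridson and Wilton \cite{bridsonwilton}.

\begin{theorem}[\cite{slobodskoi}]\label{thm:slob}
There is a finitely presented group $\Pi=\langle x_1,\dots,x_m\mid \mathcal R\rangle$ for which no algorithm decides, given a word $w$ in $x_1^{\pm1},\dots,x_m^{\pm1}$, whether $w$ has non-trivial image in some finite quotient of $\Pi$.
\end{theorem}

We fix this presentation, and say that $w$ \textit{survives} if it has non-trivial image in some finite quotient. Our aim is to rewrite the presentation in terms of three involutions, in such a way that they can be recognised from the unlabelled Cayley graph. Let
\[
C=\langle a,b,c\mid a^2,\ b^2,\ c^2,\ (ac)^8,\ (bc)^4\rangle.
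\]
The \textit{Cayley graph} of a quotient of $C$ has an edge labelled $s$ between $g$ and $gs$, for each element $g$ and each $s\in\{a,b,c\}$.

The group $C$ is the free product of the dihedral groups $\langle a,c\rangle$ and $\langle b,c\rangle$, of orders 16 and 8, amalgamated over $\langle c\rangle$. We need two standard facts about such an amalgam, both of which can be found in \cite[Sections I.4.1 and II.2.6]{serre}. First, the graph whose vertices are the left cosets of $\langle a,c\rangle$ and of $\langle b,c\rangle$, with an edge joining $g\langle a,c\rangle$ to $g\langle b,c\rangle$ for each coset $g\langle c\rangle$, is a tree. Second, $C$ has a free subgroup of finite index, and is therefore residually finite.

By the second fact, we can fix a homomorphism $\lambda$ from $C$ onto a finite group $L$ whose kernel contains no non-identity element given by a word of length at most 16. Put $d=|L|$. This is an absolute constant.

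\begin{lemma}\label{lem:cayley}
Let $\Gamma$ be the quotient of $C$ by a normal subgroup contained in $\ker\lambda$. Then the Cayley graph of $\Gamma$ is simple and cubic, and every edge labelled $s$ has type $s$.
\end{lemma}
\begin{proof}
A word of length at most 16 is trivial in $\Gamma$ if and only if it is trivial in $C$. Hence the Cayley graph of $\Gamma$ is simple and cubic, and a word of length at most 16 traces a cycle in it if and only if it does so in the Cayley graph of $C$. It is therefore enough to treat $\Gamma=C$.

Each coset $g\langle a,c\rangle$ spans a 16-cycle with labels $a$ and $c$, and each coset $g\langle b,c\rangle$ spans an 8-cycle with labels $b$ and $c$. We call these cycles \textit{polygons}. An edge labelled $a$ lies on just one polygon, of length 16. An edge labelled $b$ lies on just one polygon, of length 8. An edge labelled $c$ lies on one polygon of each length. So it suffices to show that every cycle $Z$ of length at most 16 is a polygon.

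Contract all the edges labelled $c$. The polygons become edge-disjoint cycles of lengths 8 and 4. By the first fact above they meet in the pattern of a tree, so they are the only cycles of the contracted graph. The remaining edges of $Z$ form a subgraph with all degrees even, which is thus a union of contracted polygons. It follows that if $Z$ uses an edge labelled $a$ or $b$, then it visits every vertex of the polygon containing that edge.

Two polygons of different lengths share at most two vertices. Hence, if $Z$ used both of the labels $a$ and $b$, it would have at least $16+8-2=22$ vertices. So $Z$ uses only the labels $a,c$ or only the labels $b,c$, and is a polygon.
\end{proof}

We now define words in the letters $a,b,c$. For $p\geq1$ and $i\in[m]$, put
\[
z_p=(ab)^p\,c\,(ba)^p,\qquad p_i=2^{2i-1},\qquad q_i=2^{2i},\qquad u_i=(z_{p_i}z_{q_i})^{2d}.
\]
For a word $w$ in $x_1^{\pm1},\dots,x_m^{\pm1}$, let $w^*$ be obtained by replacing each $x_i$ with $u_i$, and each $x_i^{-1}$ with $u_i$ written backwards. Note that whenever $a,b,c$ are interpreted as involutions, writing a word backwards inverts it.

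\begin{lemma}\label{lem:wreath}
Suppose that $w$ survives. Then $C$ has a finite quotient $\Gamma$, by a normal subgroup contained in $\ker\lambda$, in which $\rho^*=1$ for all $\rho\in\mathcal R$, and $w^*\neq1$.
\end{lemma}
\begin{proof}
Let $K$ be a finite quotient of $\Pi$ in which $w$ is non-trivial, and let $k_i$ be the image of $x_i$. On the set $\Omega=K\times\{1,\dots,2d\}$, define a permutation $g_i$ by
\[
(k,j)\,g_i=(k,j+1)\quad\text{for }j<2d,\qquad (k,2d)\,g_i=(kk_i,1).
\]
Then $g_i^{2d}$ sends $(k,j)$ to $(kk_i,j)$. Consequently $k_i\mapsto g_i^{2d}$ extends to an injective homomorphism from $K$ to $\Sym(\Omega)$.

Let $N=2^{2m+2}$ and $D=\{2^1,2^2,\dots,2^{2m}\}\subseteq\mathbb Z_N$, so that $D$ consists of the numbers $p_i$ and $q_i$. Every permutation of a finite set is a product of two permutations whose squares are the identity, since every rotation of a cycle is a product of two reflections. We may therefore choose $\sigma_s\in\Sym(\Omega)$, for $s\in\mathbb Z_N$, such that
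\[
\sigma_s^2=1\ \text{ for all }s,\qquad \sigma_s=1\ \text{ for }s\notin D,\qquad \sigma_{p_i}\sigma_{q_i}=g_i\ \text{ for }i\in[m].
\]
Let $a,b,c$ act on $\Omega\times\mathbb Z_N$ by
\[
(y,s)\,a=(y,-s),\qquad (y,s)\,b=(y,1-s),\qquad (y,s)\,c=(y\sigma_s,s).
\]
Each of the three squares to the identity. Moreover,
\[
(y,s)(ac)^2=(y\sigma_{-s}\sigma_s,s),\qquad (y,s)(bc)^2=(y\sigma_{1-s}\sigma_s,s).
\]
No two elements of $D$, equal or not, sum to 0 or 1 modulo $N$. So in each of these two products at least one factor is trivial, and hence both $(ac)^4$ and $(bc)^4$ act trivially. We have thus defined a homomorphism $\pi:C\to\Sym(\Omega\times\mathbb Z_N)$.

The word $ab$ sends $(y,s)$ to $(y,s+1)$, so $z_p$ sends $(y,s)$ to $(y\sigma_{s+p},s)$. Therefore
\[
(y,s)\,u_i=\bigl(y(\sigma_{s+p_i}\sigma_{s+q_i})^{2d},s\bigr).
\]
Suppose that $s+p_i$ and $s+q_i$ both lie in $D$, say $s+p_i\equiv2^\beta$ and $s+q_i\equiv2^\alpha$, where $1\leq\alpha,\beta\leq2m$. Then $2^\alpha\equiv2^\beta+p_i\pmod N$. Both sides lie strictly between 0 and $N$, so they are equal. This forces $2^\beta=p_i$, and so $s=0$. Hence, for $s\neq0$, at least one of $\sigma_{s+p_i}$ and $\sigma_{s+q_i}$ is trivial, and the square of their product is trivial. We conclude that $\pi(u_i)$ acts as $g_i^{2d}$ on $\Omega\times\{0\}$, and fixes all other points.

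Let $\Gamma=C/(\ker\pi\cap\ker\lambda)$, a finite group. Each $u_i$ is a $d$-th power, so $\lambda(u_i)=1$. It follows that $k_i\mapsto u_i$ extends to an injective homomorphism from $K$ to $\Gamma$. In $K$ every $\rho\in\mathcal R$ is trivial and $w$ is not, so $\Gamma$ is as required.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Let $w$ be a word in $x_1^{\pm1},\dots,x_m^{\pm1}$. Let $\ell$ be the greatest length among $w^*$ and the words $\rho^*$ with $\rho\in\mathcal R$, and put $r=\ell+8$. We call a ball $B$ of radius $r$ \textit{admissible for $w$} if the following two conditions hold.
\begin{enumerate}
\item[(i)] At every vertex within distance $\ell$ of $o$, the three edges have types $a$, $b$ and $c$ in $B$, one of each.
\end{enumerate}
Given (i), every word of length at most $\ell$ in $a,b,c$ determines a walk from $o$, obtained by following edges of the indicated types.
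\begin{enumerate}
\item[(ii)] The walk determined by $\rho^*$ ends at $o$ for every $\rho\in\mathcal R$, and the walk determined by $w^*$ does not end at $o$.
\end{enumerate}
A ball of radius $r$ has fewer than $3\cdot2^r$ vertices. Hence, up to isomorphism, only finitely many balls are admissible for $w$, and they can be listed by an algorithm whose input is $w$.

\begin{proposition}\label{prop:yes}
If $w$ survives, then $\sat(n,\fP_B)$ is bounded for some ball $B$ that is admissible for $w$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the finite group given by Lemma~\ref{lem:wreath}, let $G$ be its Cayley graph, and let $B=G[1,r]$. By Lemma~\ref{lem:cayley}, $G$ is cubic and the type of each edge of $G$ equals its label. By Lemma~\ref{lem:types}, applied to the inclusion of $B$ in $G$, the edges at vertices within distance $\ell$ of $o=1$ have the same types in $B$. This gives (i), and shows that the walk determined by a word of length at most $\ell$ ends at the element of $\Gamma$ that the word represents. So (ii) holds by the choice of $\Gamma$, and $B$ is admissible.

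For every $v\in\Gamma$, left multiplication by $v$ is an isomorphism from $B$ to $G[v,r]$ that sends $o$ to $v$. Thus $\sat(n,\fP_B)$ is bounded, by Proposition~\ref{prop:tofamily}.
\end{proof}

\begin{proposition}\label{prop:no}
Let $B$ be admissible for $w$, and suppose that $\sat(n,\fP_B)\leq k$ for some $n>2^k$. Then there is a homomorphism from $\Pi$ to $\Sym([k])$ under which $w$ has non-trivial image. In particular, $w$ survives.
\end{proposition}
\begin{proof}
A $\fP_B$-saturated family of size at most $k$ does not separate $[n]$. By Proposition~\ref{prop:tograph}, there is a cubic graph $G$ with at most $k$ vertices and, for each vertex $v$, an embedding $\psi_v$ of $B$ in $G$ with $\psi_v(o)=v$.

By (i) and Lemma~\ref{lem:types}, every vertex of $G$ is incident to exactly one edge of each type. The edges of each type therefore form a perfect matching of $G$. We let $a$, $b$ and $c$ act on $V(G)$ as the three corresponding involutions.

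Consider a word of length at most $\ell$, and suppose that the walk it determines in $B$ ends at $u$. By Lemma~\ref{lem:types}, $\psi_v$ preserves the type of every edge of this walk, so the word sends $v$ to $\psi_v(u)$. As $\psi_v$ is injective, the word fixes $v$ if and only if $u=o$. This holds for every $v$. Hence, by (ii), each $\rho^*$ acts as the identity and $w^*$ does not. Sending $x_i$ to the permutation given by $u_i$ thus defines a homomorphism from $\Pi$ to $\Sym(V(G))$ under which $w$ has non-trivial image. Since $|V(G)|\leq k$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:yes} and~\ref{prop:no}, a word $w$ survives if and only if $\sat(n,\{\cV_3,\Lambda_4,\cP(B)\})$ is bounded for at least one ball $B$ that is admissible for $w$. Suppose that there were an algorithm as in the statement. Given $w$, we could list the admissible balls $B$ and run the algorithm on each of the posets $\cP(B)$. This would decide whether $w$ survives, contradicting Theorem~\ref{thm:slob}.
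\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Suppose that the statement fails for a computable function $f$. Then, whenever $\sat(n,\fP_B)$ is bounded, it is at most $f(|\cP(B)|)$ for infinitely many $n$. Given $w$, compute a positive integer $k$ that is at least $f(|\cP(B)|)$ for every ball $B$ admissible for $w$. By Propositions~\ref{prop:yes} and~\ref{prop:no}, $w$ survives if and only if it has non-trivial image under some homomorphism from $\Pi$ to $\Sym([k])$. This can be tested by trying all possible images of $x_1,\dots,x_m$, which again contradicts Theorem~\ref{thm:slob}.
\end{proof}

\section{Concluding remarks}\label{sec:end}
The bounded families above cannot be found by the greedy colex process of \cite{keszegh}, nor by any greedy process that starts with the empty set. Indeed, let $\F$ be a $\fP_B$-saturated family containing $\emptyset$. Since $\F$ has no copy of $\cV_3$, it has no antichain of size 3. Every member of $\fP_B$ has such an antichain, so adding any set to $\F$ creates one. Thus $\F$ is saturated for the antichain of size 3, and hence has at least $2n$ sets when $n$ is large \cite{ferrara}. On the other hand, by Dilworth's theorem $\F$ is a union of two chains, and so has at most $2n$ sets. In particular, $\sat(n,\fP_B)\leq2n$ for every ball $B$, so the undecidability is already present among saturation numbers that grow at most linearly.

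The three posets have different roles in our argument. The poset $\cP(B)$ forces a copy of $\cI(B)$ to appear at every maximal set, whereas $\cV_3$ and $\Lambda_4$ force these copies to agree where they meet. We do not see how one poset could do the work of both $\cV_3$ and $\Lambda_4$. The following is therefore a natural next step towards Question~\ref{q:main}.

\begin{question}
Is there an algorithm that decides, given two posets $\cP$ and $\cQ$, whether $\sat(n,\{\cP,\cQ\})$ is bounded?
\end{question}

Finally, if $\Lambda_4$ is replaced by $\Lambda_3$, the poset consisting of one point above three incomparable points, then our cubic graphs become unions of cycles, and the encoding of groups is lost.

\begin{question}
Is there an algorithm that decides, given a poset $\cP$, whether $\sat(n,\{\cV_3,\Lambda_3,\cP\})$ is bounded?
\end{question}

\begin{thebibliography}{99}
\bibitem{polynomial} P.~Bastide, C.~Groenland, M.-R.~Ivan and T.~Johnston, \emph{A polynomial upper bound for poset saturation}, arXiv:2310.04634.

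\bibitem{bridsonwilton} M.~R.~Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem{bulitko} V.~K.~Bulitko, \emph{On graphs with given vertex neighbourhoods} (in Russian), Trudy Mat. Inst. Steklov. \textbf{133} (1973), 78--94.

\bibitem{csoka} E.~Cs\'oka, \emph{An undecidability result on limits of sparse graphs}, arXiv:1108.4995.

\bibitem{ferrara} M.~Ferrara, B.~Kay, L.~Kramer, R.~R.~Martin, B.~Reiniger, H.~C.~Smith and E.~Sullivan, \emph{The saturation number of induced subposets of the Boolean lattice}, Discrete Math. \textbf{340} (2017), 2479--2487.

\bibitem{freschi} A.~Freschi, S.~Piga, M.~Sharifzadeh and A.~Treglown, \emph{The induced saturation problem for posets}, Combinatorial Theory \textbf{3} (2023), no.~3.

\bibitem{gerbner} D.~Gerbner, B.~Keszegh, N.~Lemons, C.~Palmer, D.~P\'alv\"olgyi and B.~Patk\'os, \emph{Saturating Sperner families}, Graphs Combin. \textbf{29} (2013), 1355--1364.

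\bibitem{gluing} M.-R.~Ivan and S.~Jaffe, \emph{Gluing posets and the dichotomy of poset saturation numbers}, arXiv:2503.12223.

\bibitem{diamond} M.-R.~Ivan and S.~Jaffe, \emph{The exact saturation number for the diamond}, arXiv:2604.06521.

\bibitem{four} M.-R.~Ivan and S.~Jaffe, \emph{The bounded-linear dichotomy holds for all 4 point posets}, arXiv:2610.06527.

\bibitem{keszegh} B.~Keszegh, N.~Lemons, R.~R.~Martin, D.~P\'alv\"olgyi and B.~Patk\'os, \emph{Induced and non-induced poset saturation problems}, J. Combin. Theory Ser. A \textbf{184} (2021), 105497.

\bibitem{neumann} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{slobodskoi} A.~M.~Slobodskoi, \emph{Undecidability of the universal theory of finite groups}, Algebra i Logika \textbf{20} (1981), 207--230.
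\end{thebibliography}

\end{document}
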